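\documentclass[reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Cz{C_0(\R^N)}
\newcommand\Cc{C^\infty_{\mathrm c}}
\newcommand\Cb{C_{\mathrm b}(Q)}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\I{{\mathcal I}}

\begin{document}

\title[A short proof of non-regularity]{A short proof of non-regularity for the
semilinear heat and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Cazenave, Dickstein and Weissler: for
$0<\alpha<1$ and suitable smooth, compactly supported initial values, the
solution of $u_t=\Delta u+\lambda|u|^\alpha u$ is $C^3$ in space, but $C^{3,\beta}$
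for no $\beta>\alpha$. The reason is that $u_t$ is $C^2$ in space, so that
$\Delta u$ inherits the singularity of the nonlinear term. The proof rests on two
elementary bounds for the Gaussian kernel. Its conclusion, which was known after
integration in time, holds at each small positive time. The same idea gives
non-regularity in Sobolev spaces, for both the heat and the Schr\"odinger equations.
\end{abstract}

\maketitle

\section{Introduction}

We consider the semilinear heat equation
\begin{equation}\label{NLH}
\begin{cases}
u_t=\Delta u+\lambda|u|^\alpha u\\
u(0)=u_0
\end{cases}
\end{equation}
and the semilinear Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases}
iu_t=\Delta u+\lambda|u|^\alpha u\\
u(0)=u_0
\end{cases}
\end{equation}
on $\R^N$, with $N\ge1$, $\alpha>0$ and $\lambda\in\C\setminus\{0\}$. Unless
$\alpha$ is an even integer, the function
\begin{equation*}
f(z)=\lambda|z|^\alpha z
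\end{equation*}
is singular at $z=0$. The question is how much of this singularity is passed on to
a solution whose initial value is smooth.

In the local theory of these equations in Sobolev spaces, the order of the space
is bounded above in terms of $\alpha$. See~\cite{Ribaud} for~\eqref{NLH}, and
\cite{Kato,CW,Pecher,FangH} for~\eqref{NLS}. Cazenave, Dickstein and
Weissler~\cite{CDW} showed that some bound of this kind is unavoidable. Their main
result is an optimal non-regularity theorem for~\eqref{NLH} in H\"older spaces. To
prove it, they regard $\Delta u$ as a forcing term in the ODE $w_t=f(w)$,
differentiate in space, solve with an integrating factor, and estimate the
resulting terms near a zero of $w$. The regularity needed to start this argument
is drawn from the Schauder estimates of~\cite{LSU}. More recently, Pineau and
Taylor~\cite{PT} identified sharp Sobolev thresholds for both equations. Their
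non-existence proof \cite[Section~6]{PT} is inspired by the ODE argument
of~\cite{CDW}, which it simplifies and extends. Our purpose is to show that the ODE
and the Schauder estimates can both be dispensed with.

Points of $\R^N$ are denoted by $x=(x',y)$, with $y\in\R$. Following~\cite{CDW},
we work with initial values such that
\begin{equation}\label{data}
u_0\in\Cc(\R^N),\qquad u_0(x',-y)=-u_0(x',y),\qquad \partial_yu_0(0,0)\ne0 .
\end{equation}
An example is $\varepsilon y\chi(x)$, where $\varepsilon\ne0$ and $\chi$ is a radial
cut-off function with $\chi(0)=1$. By the contraction mapping principle,
\eqref{NLH} has a unique maximal mild solution $u\in C([0,\Tma),\Cz)$. For
$0<\beta\le1$, we set
\begin{equation*}
|\varphi|_\beta=\sup_{x_1\ne x_2}\frac{|\varphi(x_1)-\varphi(x_2)|}{|x_1-x_2|^\beta}.
\end{equation*}

\begin{thm}\label{Tmain}
Let $0<\alpha<1$ and $\lambda\in\C\setminus\{0\}$, let $u_0$ satisfy~\eqref{data},
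and let $u$ be the maximal solution of~\eqref{NLH}. Then $u$ has continuous space
derivatives up to order three on $[0,\Tma)\times\R^N$, and there exists
$0<t_0<\Tma$ such that
\begin{equation}\label{pointwise}
|\partial_y\Delta u(t)|_\beta=\infty
\end{equation}
for all $0<t\le t_0$ and $\alpha<\beta\le1$. In particular,
\begin{equation}\label{integrated}
\int_{t_1}^{t_2}|\partial_y\Delta u(t)|_\beta\,dt=\infty
\end{equation}
for all $0\le t_1<t_2\le t_0$ and $\alpha<\beta\le1$.
\end{thm}

\begin{rem}
The $C^3$ regularity and~\eqref{integrated} make up \cite[Theorem~1.1]{CDW}.
Property~\eqref{pointwise} is stronger: as noted in \cite[Remark~1.4]{CDW},
\eqref{integrated} gives no information at a prescribed time.
\end{rem}

Let us describe the proof. We fix $t>0$ and read the equation as
\begin{equation}\label{fixed}
f(u)=u_t-\Delta u .
\end{equation}
Every first derivative $v$ of $u$, in space or in time, solves
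$v_t-\Delta v=f'(u)v$. The right-hand side is H\"older continuous, so $v$ is $C^2$
in space. Applied to the space derivatives, this says that $u$ is $C^3$. Applied to
$u_t$, it says that $\Delta u$ and $-f(u)$ differ by a $C^2$ function. Since $f(u)$
behaves like a nonzero multiple of $|y|^\alpha y$ near the origin,
\eqref{pointwise} follows.

Estimating $u_t$ first and then recovering $\Delta u$ from the equation is a
familiar way to \emph{gain} regularity. For~\eqref{NLS} it goes back to
Kato~\cite{Kato} and Tsutsumi~\cite{Tsutsumi}. We use it here to obtain an
obstruction. The related principle that the threshold for~\eqref{NLH} is of an
elliptic nature is put forward in~\cite{PT}.

The identity~\eqref{fixed} also limits the Sobolev regularity of $u(t)$.

\begin{thm}\label{Tsob}
Suppose $\alpha>0$ is not an even integer and $\lambda\in\C\setminus\{0\}$. Let
$u_0$ satisfy~\eqref{data}, and let $u$ be the maximal solution of~\eqref{NLH}.
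There exists $0<t_0<\Tma$ such that $u(t)\notin H^{s,p}(\R^N)$ for all
$0<t\le t_0$, $1<p<\infty$ and $s\ge3+\alpha+\frac1p$.
\end{thm}

\begin{rem}
This contains \cite[Corollary~1.2]{CDW}. It also contains
\cite[Theorem~1.7]{CDW}, where $\alpha<2$ and $s>5+\frac1p$, and from which
\cite[Theorem~1.10]{CDW} is deduced by scaling. The exponent $3+\alpha+\frac1p$ is
due to Pineau and Taylor~\cite{PT}. For $\lambda=\pm1$ and subcritical $s>0$, they
prove local well-posedness below this exponent, and non-existence of solutions in
$C([0,T],H^{s,p})$ from it on. What Theorem~\ref{Tsob} adds is the conclusion at
each fixed time.
\end{rem}

For the Schr\"odinger equation there is no smoothing of $u_t$, and we
integrate~\eqref{fixed} in time instead. The argument applies to the complex
Ginzburg--Landau equation
\begin{equation}\label{GL}
\begin{cases}
u_t=e^{i\theta}\Delta u+\lambda|u|^\alpha u\\
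u(0)=u_0
\end{cases}
\end{equation}
with $|\theta|\le\frac\pi2$. One obtains~\eqref{NLS} by taking $\theta=-\frac\pi2$
and replacing $\lambda$ by $-i\lambda$.

\begin{thm}\label{TGL}
Suppose $\alpha>0$ is not an even integer, $\lambda\in\C\setminus\{0\}$ and
$|\theta|\le\frac\pi2$. Let $u_0$ satisfy~\eqref{data}. If $s\ge\frac72+\alpha$ and
$s>1+\frac N2$, then~\eqref{GL} has no solution in $C([0,T],H^s(\R^N))$, for any
$T>0$.
\end{thm}

\begin{rem}
This contains \cite[Theorems~1.5 and~3.2]{CDW}, where $\alpha<1$ and
$s>3+\frac N2+\alpha$. For~\eqref{NLS} with $\lambda=\pm1$, non-existence is proved
in~\cite{PT} with the weaker condition $s\ge\frac N2-\frac2\alpha$ in place of
$s>1+\frac N2$, so that in this case our only contribution is the short proof.
\end{rem}

Theorem~\ref{Tmain} is proved in Section~\ref{sFixed}. The only tool is a classical
lemma on the Duhamel integral, which is proved in Appendix~\ref{sApp}.
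Section~\ref{sSob} is devoted to Theorems~\ref{Tsob} and~\ref{TGL}, and plays no
part in the proof of Theorem~\ref{Tmain}.

\medskip
\noindent{\bf Notation and function spaces.}
All functions are complex-valued. Given $T>0$, we let $Q=[0,T]\times\R^N$, and
$\Cb$ is the space of bounded, continuous functions on $Q$. The symbols $\nabla$
and $\nabla^2$ refer to the space variables. We write
$e^{t\Delta}\varphi=G_t\star\varphi$, where
$G_t(x)=(4\pi t)^{-\frac N2}e^{-\frac{|x|^2}{4t}}$, and
\begin{equation}\label{defI}
\I g(t)=\int_0^te^{\sigma\Delta}g(t-\sigma)\,d\sigma .
\end{equation}

Derivatives of $f$ are taken in the real sense, with $\C=\R^2$. Let $k\ge1$ be the
integer such that $k-1<\alpha\le k$, and set $\gamma=\alpha+1-k\in(0,1]$. (In
Theorem~\ref{Tmain}, $k=1$ and $\gamma=\alpha$.) Then $f$ is $C^k$, and $f^{(k)}$ is
homogeneous of degree $\gamma$ and smooth away from $0$. Hence
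$|f^{(k)}(z_1)-f^{(k)}(z_2)|\le C|z_1-z_2|^\gamma$: use the mean value theorem if
$|z_1-z_2|<\frac12|z_1|$, and bound the two terms separately otherwise. Thus
$f,f',\dots,f^{(k)}$ are $\gamma$-H\"older continuous on bounded sets.

The Bessel potential spaces $H^{s,p}$ and $H^s=H^{s,2}$ are needed only in
Section~\ref{sSob}, where we use two standard facts. Let $1<p<\infty$. First, for
$s\ge0$,
\begin{equation}\label{slice}
H^{s,p}(\R^N)\hookrightarrow L^p(\R^{N-1},H^{s,p}(\R)).
\end{equation}
This is clear if $s$ is an integer, and extends to all $s$ by complex interpolation
\cite[Theorems~5.1.2 and~6.4.5]{BL}. It is used in~\cite{CDW} for the same purpose
as here. Second, let $\delta_h\varphi(y)=\varphi(y+h)-\varphi(y)$ for $h>0$. If $m$
is an integer and $0<\rho<m$, then
\begin{equation}\label{embed}
\|\delta_h^m\varphi\|_{L^\infty(\R)}\le Ch^\rho\|\varphi\|_{H^{\rho+\frac1p,p}(\R)} .
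\end{equation}
This is the embedding of $H^{\rho+\frac1p,p}(\R)$ in $B^\rho_{\infty,\infty}(\R)$,
see \cite[Theorems~6.2.4, 6.2.5 and~6.5.1]{BL}.

\section{The heat equation at a fixed time}\label{sFixed}

In this section we prove Theorem~\ref{Tmain}. By Lemma~\ref{Lheat}, the operator
$\I$ gains one space derivative on bounded continuous functions, and two on
H\"older continuous functions. We apply these two facts to $u$, and then to its
first derivatives.

\begin{prop}\label{Preg}
Let $\alpha>0$ and $u_0\in\Cc(\R^N)$, let $u$ be the maximal solution
of~\eqref{NLH}, and let $0<T<\Tma$. Then $u_t$ and the space derivatives of $u$ up
to order three belong to $\Cb$, and~\eqref{fixed} holds pointwise on $Q$.
Moreover, $u_t(t)\in C^2(\R^N)$ for every $0<t\le T$.
\end{prop}

\begin{proof}
By definition, $u\in\Cb$ and
\begin{equation}\label{duh}
u=e^{t\Delta}u_0+\I(f(u)).
\end{equation}
All derivatives of $e^{t\Delta}u_0$ belong to $\Cb$, so Lemma~\ref{Lheat}\,(i) gives
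$\nabla u\in\Cb$. Thus $f(u)$ is Lipschitz continuous in $x$, uniformly in $t$. By
Lemma~\ref{Lheat}\,(ii), $\nabla^2u$ and $u_t$ belong to $\Cb$, and~\eqref{fixed}
holds.

Let now $v$ be one of the functions $\partial_{x_1}u,\dots,\partial_{x_N}u,u_t$. The
corresponding derivative of $f(u)$ is $f'(u)v\in\Cb$. We may therefore
differentiate~\eqref{duh}, using~\eqref{defI}, and we obtain
\begin{equation}\label{duhv}
v=e^{t\Delta}v_0+\I(f'(u)v),
\end{equation}
where $v_0=\partial_{x_j}u_0$ if $v=\partial_{x_j}u$, and $v_0=\Delta u_0+f(u_0)$ if
$v=u_t$. In both cases $v_0$ is $C^1$ with compact support, so
Lemma~\ref{Lheat}\,(i) gives $\nabla v\in\Cb$. Since $f'$ is $\gamma$-H\"older
continuous on bounded sets, we deduce that
$\sup_{0\le t\le T}|f'(u(t))v(t)|_\gamma<\infty$. By Lemma~\ref{Lheat}\,(ii),
$\nabla^2\I(f'(u)v)\in\Cb$. The remaining term $e^{t\Delta}v_0$ is smooth for $t>0$,
and all its derivatives belong to $\Cb$ if $v=\partial_{x_j}u$. This completes the
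proof.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Tmain}$]
The $C^3$ regularity is part of Proposition~\ref{Preg}. Since $-u(t,x',-y)$ also
solves~\eqref{NLH}, uniqueness shows that $u$ is odd in $y$. In particular,
$u(t,x',0)=0$. Setting $\eta(t,x')=\partial_yu(t,x',0)$, we thus have
\begin{equation}\label{limit}
\frac{f(u(t,x',y))}{|y|^\alpha y}=f\Bigl(\frac{u(t,x',y)}y\Bigr)
\mathop{\longrightarrow}_{y\to0}f(\eta(t,x')).
\end{equation}
By~\eqref{data} and continuity, there exists $0<t_0<\Tma$ such that
\begin{equation}\label{eta}
\eta(t,0)\ne0\quad\text{for all }0\le t\le t_0 .
\end{equation}
Fix $0<t\le t_0$ and $\alpha<\beta\le1$, and consider the $C^1$ function
\begin{equation*}
g(y)=f(u(t,0,y))=u_t(t,0,y)-\Delta u(t,0,y).
\end{equation*}
By~\eqref{limit}, $g(0)=g'(0)=0$. Suppose that
$|\partial_y\Delta u(t)|_\beta<\infty$. Since $u_t(t)$ is $C^2$, it follows that
$g'(y)=O(|y|^\beta)$, hence $g(y)=O(|y|^{1+\beta})$, as $y\to0$. As $\beta>\alpha$,
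\eqref{limit} yields $f(\eta(t,0))=0$, which contradicts~\eqref{eta}.
\end{proof}

\begin{rem}
Smallness of $t$ is used only to ensure that $\eta(t,0)\ne0$. If $\lambda$ is real
and $u_0\ge0$ for $y>0$, then $\eta>0$ at all times by the maximum principle and
Hopf's lemma, as observed in \cite[Remark~3.1]{CDW}. In that case
\eqref{pointwise} holds for all $0<t<\Tma$.
\end{rem}

\section{Lack of regularity in Sobolev spaces}\label{sSob}

Theorems~\ref{Tsob} and~\ref{TGL} both follow from the next lemma, which says that a
sufficiently regular function cannot behave like $|y|^\alpha y$ along a hyperplane.
Recall that $k-1<\alpha\le k$.

\begin{lem}\label{Lsing}
Suppose $\alpha>0$ is not an even integer, and let $1<p<\infty$. Let $g=g_1+g_2$ be
continuous, with $g_1\in H^{1+\alpha+\frac1p,p}(\R^N)$ and $g_2\in C^{k+1}(\R^N)$. If
there is a continuous function $c$ such that
\begin{equation}\label{asym}
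\lim_{y\to0}\frac{g(x',y)}{|y|^\alpha y}=c(x')
\end{equation}
for all $x'$, then $c\equiv0$.
\end{lem}

\begin{proof}
Set $\rho=1+\alpha\le k+1$ and $m=k+2$. Consider the following property of a
function $\varphi$ on $\R$:
\begin{equation}\label{flat}
h^{-\rho}\delta_h^m\varphi\mathop{\longrightarrow}_{h\downarrow0}0
\quad\text{locally uniformly.}
\end{equation}
It holds if $\varphi\in C^{k+1}(\R)$, because $h^{-k-1}\delta_h^m\varphi(y)$ is an
average of $\delta_h\varphi^{(k+1)}$ over $[y,y+(k+1)h]$. By~\eqref{embed} and the
density of $\Cc(\R)$, it also holds if $\varphi\in H^{\rho+\frac1p,p}(\R)$. In view
of~\eqref{slice}, $\varphi=g(x',\cdot)$ therefore satisfies~\eqref{flat} for almost
every $x'$. For such $x'$ and every $y\in\R$, \eqref{asym} gives
\begin{equation*}
0=\lim_{h\downarrow0}h^{-\rho}(\delta_h^m\varphi)(hy)=c(x')\,(\delta_1^m\psi)(y),
\qquad\text{where }\psi(y)=|y|^\alpha y .
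\end{equation*}
Near $y=0$, $\delta_1^m\psi$ is the sum of $(-1)^m\psi$ and a smooth function. Since
$\psi$ is not smooth at $0$, we see that $\delta_1^m\psi\not\equiv0$. Thus $c$
vanishes almost everywhere, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Tsob}$]
Formulas~\eqref{limit} and~\eqref{eta} are valid for every $\alpha>0$, and we take
$T=t_0$. We claim that $u_t(t)\in C^{k+1}(\R^N)$ for $0<t\le t_0$. To see this, we
iterate the last step of the proof of Proposition~\ref{Preg}, noting that $v_0$ is
$C^k$ with compact support. Let $1\le j\le k$, and suppose that the space
derivatives of order $\le j$ of all the functions $v$ belong to $\Cb$. We know this
for $j=1$. The space derivatives of $f'(u)v$ of order $\le j-1$ involve at most $j$
derivatives of $f$, and at most $j-1$ derivatives of $u$ and $v$. So they belong to
$\Cb$ and are $\gamma$-H\"older continuous in $x$, uniformly in $t$. As these
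derivatives commute with $\I$, Lemma~\ref{Lheat} shows that the space derivatives
of $\I(f'(u)v)$ of order $\le j+1$ belong to $\Cb$. If $j<k$, the same is true of
$e^{t\Delta}v_0$, and~\eqref{duhv} allows us to replace $j$ by $j+1$. If $j=k$,
\eqref{duhv} gives the claim.

Suppose now that $u(t)\in H^{s,p}(\R^N)$ for some $0<t\le t_0$ and
$s\ge3+\alpha+\frac1p$. By~\eqref{fixed} and~\eqref{limit}, Lemma~\ref{Lsing} applies
with $g_1=-\Delta u(t)$, $g_2=u_t(t)$ and $c=f(\eta(t,\cdot))$. Hence $\eta(t,0)=0$,
contrary to~\eqref{eta}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{TGL}$]
Suppose $u\in C([0,T],H^s(\R^N))$ solves~\eqref{GL}. Since $s>1+\frac N2$, $u$ and
$\nabla u$ belong to $\Cb$, and the equation shows that
$u\in C^1([0,T],L^2(\R^N))$. The function $\widetilde u(t,x',y)=-u(t,x',-y)$ is a
solution with the same initial value. As $\cos\theta\ge0$ and $f$ is Lipschitz
continuous on bounded sets,
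\begin{equation*}
\frac d{dt}\|u-\widetilde u\|_{L^2}^2\le C\|u-\widetilde u\|_{L^2}^2 .
\end{equation*}
Thus $u=\widetilde u$, so that~\eqref{limit} holds. Given $0<t\le T$, we integrate
the equation and find that
\begin{equation*}
g:=\int_0^tf(u(\sigma))\,d\sigma
=u(t)-u_0-e^{i\theta}\int_0^t\Delta u(\sigma)\,d\sigma\in H^{s-2}(\R^N).
\end{equation*}
The function $g$ is continuous and $u/y$ is bounded. By~\eqref{limit} and dominated
convergence, $g$ satisfies~\eqref{asym} with
$c(x')=\int_0^tf(\eta(\sigma,x'))\,d\sigma$. Since $s-2\ge1+\alpha+\frac12$,
Lemma~\ref{Lsing} gives $\int_0^tf(\eta(\sigma,0))\,d\sigma=0$. Dividing by $t$ and
letting $t\downarrow0$, we obtain $\partial_yu_0(0,0)=0$, which
contradicts~\eqref{data}.
\end{proof}

\appendix

\section{Regularity of the Duhamel integral}\label{sApp}

The following lemma is classical, see for instance \cite[Chapter~1]{Friedman}. We
include its proof, so that the proof of Theorem~\ref{Tmain} is self-contained.

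\begin{lem}\label{Lheat}
Let $g\in\Cb$ and $w=\I g$.
\begin{enumerate}[{\rm (i)}]
\item The functions $w$ and $\nabla w$ belong to $\Cb$.
\item If $\sup_{0\le t\le T}|g(t)|_\mu<\infty$ for some $0<\mu\le1$, then
$\nabla^2w$ and $w_t$ belong to $\Cb$, and $w_t=\Delta w+g$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling,
\begin{equation*}
\int_{\R^N}|\nabla G_\sigma(z)|\,dz=C\sigma^{-\frac12},\qquad
\int_{\R^N}|\nabla^2G_\sigma(z)|\,|z|^\mu\,dz=C\sigma^{-1+\frac\mu2},
\end{equation*}
and both powers of $\sigma$ are integrable on $(0,T)$. Since
$\int_{\R^N}\nabla^2G_\sigma=0$, we may differentiate~\eqref{defI} under the integral
sign, which gives
\begin{equation*}
\nabla w(t,x)=\int_0^t\!\int_{\R^N}\nabla G_\sigma(z)\,g(t-\sigma,x-z)\,dz\,d\sigma
\end{equation*}
and, in case~(ii),
\begin{equation*}
\nabla^2w(t,x)=\int_0^t\!\int_{\R^N}\nabla^2G_\sigma(z)\,
[g(t-\sigma,x-z)-g(t-\sigma,x)]\,dz\,d\sigma .
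\end{equation*}
Like $w$, these functions are bounded, and they are continuous by dominated
convergence. Finally, in case~(ii), we integrate the identity
\begin{equation*}
e^{(t-\sigma)\Delta}g(\sigma)
=g(\sigma)+\int_\sigma^t\Delta e^{(\tau-\sigma)\Delta}g(\sigma)\,d\tau
\end{equation*}
over $0<\sigma<t$. The last integrand is bounded by
$C(\tau-\sigma)^{-1+\frac\mu2}$, so Fubini's theorem yields
$w(t)=\int_0^t[g(\tau)+\Delta w(\tau)]\,d\tau$. The assertions on $w_t$ follow.
\end{proof}

\end{document}
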